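\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the harmonic map equation with prescribed scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a closed manifold of dimension at least three, every function that is negative somewhere is the scalar curvature of a metric for which a given homotopy class of maps to a closed manifold contains a smooth harmonic map. Under topological conditions every function occurs. Tiwari's generalized harmonic map equation is solved in every homotopy class, both for a metric of constant scalar curvature and for a metric in any conformal class of nonzero Yamabe constant.
\end{abstract}
\maketitle

Throughout, $M^p$ is a closed connected smooth manifold, $p\ge2$, and $g$ is a Riemannian metric on it with scalar curvature $R=R_g$. The target $N^q$ is a closed manifold with a fixed Riemannian metric and Christoffel symbols $\Gamma^a_{~bc}$, and $\mathcal H$ is a homotopy class of maps $M\to N$. Given a function $f$ on $M$, the critical points of $\int f|d\phi|^2dv_g$ satisfy
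\begin{equation}\label{eq}
\frac1{\sqrt g}\,\partial_\mu\big(\sqrt g\,f\,g^{\mu\nu}\partial_\nu\phi^a\big)+f\,\Gamma^a_{~bc}\,g^{\mu\nu}\partial_\mu\phi^b\partial_\nu\phi^c=0 .
\end{equation}
Smooth solutions are called $f$-harmonic \cite{Li}, and harmonic if $f=1$. Starting from an action in Weyl space, Tiwari \cite{Ti} proposed the case $f=R$ as a generalized harmonic map equation. He gave no existence theorem, and left open its relation to the Yamabe problem and to higher curvature theories.

If $N$ has nonpositive curvature, $\mathcal H$ contains a harmonic map for every $g$ \cite{ES}. Existence in every class has recently been shown for certain pairs of round spheres \cite{sph}. For arbitrary $M$, $N$ and $\mathcal H$, the closest earlier result is that of Eells and Ferreira \cite{EF}: if $p\ge3$, then $\mathcal H$ contains a harmonic map for some metric conformal to $g$. Their conformal factor depends on the unknown map, and the theorem says nothing about its curvature. Kazdan and Warner \cite{KW} determined which functions are scalar curvatures, with no map present. The two theorems cannot simply be applied in succession, since a harmonic map may be unstable and degenerate, and may disappear when the metric is perturbed. In this note the two problems are solved together.

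\medskip\noindent\textbf{Theorem 1.} \emph{Let $p\ge3$ and let $K\in C^\infty(M)$ be negative somewhere. For any $N$ and $\mathcal H$ there is a smooth metric on $M$ of scalar curvature $K$ for which $\mathcal H$ contains a smooth harmonic map.}

\emph{If $K<0$ everywhere, the same holds for $f$-harmonic maps with any given smooth $f>0$, and the metric can be chosen so that a conformal multiple of it is arbitrarily $C^0$-close to any given metric.}
\medskip

The choice $f=-K$ solves Tiwari's equation with any prescribed negative curvature. For $K=-1$ the metric is a Yamabe metric, and the map solves (\ref{eq}) with $f=F(R)$ for every function $F$. If $M$ has no metric of positive scalar curvature, every scalar curvature $K\not\equiv0$ is negative somewhere \cite{KW}, so all of these are covered. The next result allows positive curvature.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $p\ge3$. There is a constant $\Lambda>0$, depending only on $p$ and $N$, with the following property. Suppose that}
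\begin{equation}\label{dom}
R_g>\Lambda|d\phi_0|_g^2
\end{equation}
\emph{for some metric $g$ and some smooth $\phi_0\in\mathcal H$. Then every $K\in C^\infty(M)$ is the scalar curvature of a metric for which $\mathcal H$ contains a smooth harmonic map.}

\medskip\noindent\textbf{Corollary.} \emph{Let $M$ be simply connected and $p\ge5$. The conclusion of Theorem 2 holds, for any metric on $N$, in each of the following cases.}

(i) \emph{$M$ is not spin, $N$ is $2$-connected with torsion-free integral homology, and $\mathcal H$ sends $[M]$ to zero in $H_p(N;\mathbb Z)$. The last condition is automatic if $q<p$.}

(ii) \emph{$M$ is spin and admits positive scalar curvature, $N=S^q$ with $3\le q<p$, and a regular fibre of a map in $\mathcal H$ has zero $\alpha$-invariant. The last condition is automatic if $p-q\equiv3,5,6,7\pmod 8$.}
\medskip

For the generalized equation the conformal class can be fixed exactly, as in the Yamabe problem. Surfaces and other powers of the curvature are included.

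\medskip\noindent\textbf{Theorem 3.} \emph{Let $p\ge2$ and $m>0$. Suppose that $[g]$ has nonzero Yamabe constant (for $p=2$, that $M$ has nonzero Euler characteristic). For any $N$ and $\mathcal H$ there is a metric in $[g]$, with nowhere vanishing scalar curvature $R$, for which $\mathcal H$ contains a smooth solution of (\ref{eq}) with $f=|R|^m$.}
\medskip

The hypothesis is necessary, because otherwise $R$ has a zero for every metric in $[g]$. The conformal change is also necessary. On the round $\mathbb{RP}^2$ the equation is the harmonic map equation, and a harmonic map $\mathbb{RP}^2\to S^2$ lifts to a holomorphic or antiholomorphic map of degree zero. Hence the nontrivial class contains no solution.

All three theorems rest on Lemma 2. It gives a finite-dimensional family of energies such that every small perturbation of the \emph{family} has a member with a critical point in $\mathcal H$. The coefficients need only be close in $C^0$ on $M$, and this leaves room to prescribe the curvature.

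Embed $N$ isometrically in a Euclidean space. Fix $d_0>0$ such that the nearest point projection $\Pi$ onto $N$ is smooth within distance $2d_0$ of $N$. For concentric balls $B_\rho\subset\mathbb R^p$ put
\[
D(\rho)=\rho^{2-p}\int_{B_\rho}|d\phi|^2,\qquad V(\rho)=\rho^{-p}\int_{B_\rho}|\phi-\text{mean of $\phi$ on $B_\rho$}|^2 .
\]
The first lemma is a variant of the regularity theory of \cite{SU,HL,Lu}. We include a proof because the dependence of the constants matters.

\medskip\noindent\textbf{Lemma 1.} \emph{There are $\epsilon_0,\omega,C_0>0$, depending only on $p$ and $N$, with the following property. Let $\phi\in W^{1,2}(B_\rho,N)$ have $D(\rho)\le\epsilon_0$. Suppose that $\int_B|d\phi|^2\le(1+\omega)\int_B|d\psi|^2$ for every ball $B\subset B_\rho$ and every $\psi\in W^{1,2}(B,N)$ with the same trace as $\phi$. Then $\phi$ is H\"older continuous on $B_{\rho/2}$, and $D(\tau)\le C_0D(\rho)$ for $\tau\le\rho$.}

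\medskip\noindent\emph{Proof.} We use a consequence of Luckhaus's lemma \cite[Sec.~2.7]{Si}. If $0<\mu<1$, $D(\tau)\le1$ and $V(\tau)$ is small in terms of $\mu,p,N$, then for some $\sigma\in(3\tau/4,\tau)$ the trace of $\phi$ on $\partial B_\sigma$ has an $N$-valued extension $\psi$ with
\[
\sigma^{2-p}\int_{B_\sigma}|d\psi|^2\le\mu D(\tau)+C(p,N)\mu^{-1}V(\tau).
\]
Take $\omega\le1$ and fix $\mu$ small. Since $V\le CD$, we obtain
\begin{equation}\label{hyb}
D(\tau/2)\le\tfrac12D(\tau)+C_1V(\tau)
\end{equation}
whenever $D(\tau)$ is small.

Consider maps $\phi_n$ on $B_1$ with constants $\omega_n\to0$ and $0<s_n^2=D_n(1)\to0$. A subsequence of $v_n=(\phi_n-\text{mean})/s_n$ converges to some $v$, weakly in $W^{1,2}$ and strongly in $L^2$. Comparison with $\Pi(\phi_n+s_n\zeta)$, for $\zeta\in C_c^\infty$, gives $1\le(1+o(1))\int|dv_n+d\zeta|^2$. Thus $2\int dv\cdot d\zeta+\int|d\zeta|^2\ge0$ for all $\zeta$, and $v$ is harmonic. As $\int|dv|^2\le1$, it satisfies $V(\tau)\le C_2\tau^2$.

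By (\ref{hyb}), the numbers $b_j=\limsup_nD_n(2^{-j})/s_n^2$ obey $b_0=1$ and $b_{j+1}\le b_j/2+C_1C_24^{-j}$. So $b_l\le1/4$ for some $l=l(p,N)$. It follows by contradiction that $D(2^{-l})\le D(1)/2$ when $D(1)$ and $\omega$ are small enough. Rescale, iterate at each centre in $B_{\rho/2}$, and apply Morrey's lemma. $\square$
\medskip

For a smooth positive definite symmetric tensor $A^{\mu\nu}$ on $M$, let
\[
E_A(\phi)=\int A^{\mu\nu}\,\partial_\mu\phi\cdot\partial_\nu\phi\;dv_g .
\]
The $f$-harmonic maps of another metric $g'$ are the smooth critical points of $E_A$ for $A=f\,g'^{-1}dv_{g'}/dv_g$. Let $\Sigma=\{t\in\mathbb R^J:t_i\ge0,\ \sum t_i=1\}$. Given functions $f_1,\dots,f_J$, write $f_t=\sum t_if_i$. The letter $\xi$ denotes a Euclidean unit vector tangent to $\Sigma$.

\medskip\noindent\textbf{Lemma 2.} \emph{Given $H>0$, there are $\epsilon,\delta>0$, depending only on $p,N,H$, with the following property. Let $\phi_0\in\mathcal H$ be smooth, and let $r>0$ be small in terms of $g,\phi_0,N,H$. Let $f_1,\dots,f_J$ be smooth positive functions with}
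\begin{equation}\label{wts}
|d\log f_i|\le H/r,\qquad \max_if_i\ge r^{2-p}\ \text{ on }M,\qquad \int f_i|d\phi_0|^2dv_g\le\epsilon .
\end{equation}
\emph{Let $A_t$, $t\in\Sigma$, be smooth symmetric tensors such that $t\mapsto A_t$ is $C^2$ with values in $C^0$, and such that, in the pointwise operator norm,}
\begin{equation}\label{close}
|A_t-f_tg^{-1}|\le\delta f_t,\qquad|\partial_\xi^2A_t|\le\delta f_t .
\end{equation}
\emph{Then for some $t\in\Sigma$ the energy $E_t=E_{A_t}$ has a smooth critical point in $\mathcal H$.}

\medskip\noindent\emph{Proof.} Choose $\delta\le1/4$ and $\vartheta\in(0,1)$ with
\begin{equation}\label{const}
e^{2H\vartheta}\,\frac{1+\delta}{1-\delta}<1+\omega,\qquad 2\vartheta^p\,{\rm diam}\,N<d_0 .
\end{equation}
Below, $C$ and the smallness required of $\epsilon$ depend only on $p,N,H$. We take $r$ so small that balls of radius $r$ are as nearly Euclidean in normal coordinates as these constants require. On $W^{1,2}(M,N)$ define
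\[
\mathcal F(\phi)=\max_{t\in\Sigma}\big(E_t(\phi)-\epsilon|t|^2\big).
\]
This is weakly lower semicontinuous, and $\mathcal F(\phi_0)\le2\epsilon$.

\emph{Step 1: minimization.} Let $\phi^{(\rho)}(x)$ be the mean of $\phi$ on $B_\rho(x)$. The Poincar\'e inequality gives, as in \cite{SU},
\begin{equation}\label{poin}
{\rm dist}\big(\phi^{(\rho)}(x),N\big)^2\le C\rho^{2-p}\int_{B_\rho(x)}|d\phi|^2,\qquad\rho\le r.
\end{equation}
If $\mathcal F(\phi)\le2\epsilon$, then $E_t(\phi)\le3\epsilon$ for all $t$. By (\ref{wts}) and (\ref{close}), for all $t$ and $x$,
\begin{equation}\label{small}
\int f_t|d\phi|^2\le4\epsilon,\qquad r^{2-p}\int_{B_r(x)}|d\phi|^2\le4e^H\epsilon .
\end{equation}
For small $\epsilon$ the continuous map $\phi^{(r)}$ therefore lies within $d_0$ of $N$. The set
\[
X=\{\phi:\ \mathcal F(\phi)\le2\epsilon,\ \Pi\circ\phi^{(r)}\in\mathcal H\}
\]
contains $\phi_0$ when $r$ is small. It is bounded in $W^{1,2}$. It is also closed under weak limits, since $L^2$ convergence implies uniform convergence of the means. Let $\phi$ minimize $\mathcal F$ on $X$. Then, for $\psi\in W^{1,2}(M,N)$,
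\begin{equation}\label{min}
\mathcal F(\psi)\ge\mathcal F(\phi)\quad\text{whenever}\quad\|\psi^{(r)}-\phi^{(r)}\|_\infty<d_0 .
\end{equation}
Indeed, either $\mathcal F(\psi)>2\epsilon$, or projecting the segment between the two means shows that $\psi\in X$. For $\psi$ as in (\ref{min}), let $t$ attain the maximum in $\mathcal F(\psi)$. Since $\mathcal F(\phi)\ge E_t(\phi)-\epsilon|t|^2$, this $t$ satisfies
\begin{equation}\label{comp}
E_t(\psi)\ge E_t(\phi).
\end{equation}

\emph{Step 2: the equation.} By (\ref{close}) and (\ref{small}), $|\partial_\xi^2E_t(\phi)|\le\epsilon$. Hence $E_t(\phi)-\epsilon|t|^2$ is strictly concave and has a unique maximum point $t_*$. Let $\phi_s=\Pi(\phi+s\zeta)$ with $\zeta$ smooth, and let $t_s$ attain the maximum for $\phi_s$. Uniqueness gives $t_s\to t_*$ as $s\to0$. By (\ref{comp}), $E_{t_s}(\phi_s)-E_{t_s}(\phi)\ge0$. The derivative $\partial_sE_t(\phi_s)$ is jointly continuous in $(s,t)$. Dividing by $s$ and letting $s\to0$ from both sides shows that $\phi$ is a weak critical point of $E_{t_*}$.

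\emph{Step 3: regularity.} Suppose $\psi=\phi$ outside a coordinate ball $B\subset B_{\vartheta r}(x)$. The second inequality in (\ref{const}) shows that (\ref{min}) applies. In (\ref{comp}) the integrals outside $B$ cancel. On $B$ the weight $f_t$ varies by a factor of at most $e^{2H\vartheta}$. By the first inequality in (\ref{const}), $\phi$ satisfies the comparison hypothesis of Lemma 1 on $B_{\vartheta r}(x)$. By (\ref{small}) it also satisfies the smallness hypothesis if $\epsilon$ is small. So $\phi$ is H\"older continuous. A continuous weak solution of the harmonic map system with smooth coefficients is smooth \cite{Jo}.

\emph{Step 4: the homotopy class.} Lemma 1 and (\ref{small}) bound the right side of (\ref{poin}) by $C\epsilon$ for all $\rho\le r$. For small $\epsilon$, the maps $\Pi\circ\phi^{(\rho)}$ thus form a homotopy from $\phi$ to $\Pi\circ\phi^{(r)}\in\mathcal H$. $\square$
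\medskip

Weights satisfying (\ref{wts}) always exist. Embed $(M,g)$ isometrically in a Euclidean space, let $x_1,\dots,x_J$ be a maximal $r$-separated subset of $M$, and set
\begin{equation}\label{std}
f_i(x)=2^pr^{2-p}\big(1+|x-x_i|^2/r^2\big)^{-p}.
\end{equation}
The first two conditions hold with $H=p$. The third holds for small $r$, since $\int f_i=O(r^2)$. With $A_t=f_tg^{-1}$ this recovers the theorem of Eells and Ferreira.

We next prescribe the scalar curvature of a whole family of metrics. That scalar curvature can be lowered by $C^0$-small changes is due to Lohkamp \cite{Lo}; see \cite{flex} for recent results on exact prescription. The oscillations used below are modelled on high-frequency gravitational waves \cite{Bu}. We need control of two derivatives in the parameter, and so give a proof. For $p\ge3$ put $c_p=4(p-1)/(p-2)$ and $L_g=-c_p\Delta_g+R_g$. The metric $u^{4/(p-2)}g$ has scalar curvature $u^{-(p+2)/(p-2)}L_gu$. Let $\lambda_1(g)$ be the first positive eigenvalue of $-\Delta_g$, and fix $s\in(p,\infty)$.

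\medskip\noindent\textbf{Lemma 3.} \emph{Let $p\ge3$ and let $g_t$, $t\in\Sigma$, be a smooth family of metrics. Let $\kappa\in C^\infty(M)$ satisfy $\kappa<R_{g_t}$ and $\kappa<(p-1)\lambda_1(g_t)$ for all $t$. Let $K_j\in C^\infty(M)$ converge to $\kappa$ in $L^s$. Then for large $j$ there are smooth metrics $g_{t,j}$ of scalar curvature $K_j$ such that $g_{t,j}\to g_t$ in $C^2(\Sigma;C^0)$.}

\medskip\noindent\emph{Proof.} The complement $\Omega$ of a cut locus is a coordinate chart of full measure. On it choose a $g_t$-orthonormal coframe $e^1,\dots,e^p$, smooth in $t$, with $e^1=dx^1/|dx^1|$. For $w\in C_c^\infty(\Omega)$ set
\[
\hat g=g_t+(\exp(2w)-1)\,e^2\otimes e^2+(\exp(-2w)-1)\,e^3\otimes e^3 .
\]
This metric has the same volume element as $g_t$. Its scalar curvature has the form
\[
R_{\hat g}=P^{\mu\nu}\partial_\mu\partial_\nu w+Q^{\mu\nu}\partial_\mu w\,\partial_\nu w+B^\mu\partial_\mu w+U .
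\]
The coefficients are smooth in $(x,t,w)$, and $U=R_{g_t}$ at $w=0$. The coefficients $P$ and $Q$ contain no derivatives of the coframe. So $P^{11}$ and $Q^{11}$ can be computed with a constant coframe and $w=w(x^1)$. The metric $dl^2+\exp(2w(l))dy^2+\exp(-2w(l))dz^2$ has scalar curvature $-2w'^2$. Hence $P^{11}=0$ and $Q^{11}=-2|dx^1|^2$.

For a small real parameter $z$ and a cutoff $\zeta\in C_c^\infty(\Omega,[0,1])$, take
\[
w=\lambda^{-1}b\sin(\lambda x^1),\qquad b=\zeta\,(R_{g_t}-\kappa-z)^{1/2}/|dx^1| .
\]
As $\lambda\to\infty$,
\[
R_{\hat g}=R_{g_t}-2b^2|dx^1|^2\cos^2(\lambda x^1)+b_1\cos(\lambda x^1)+O(\lambda^{-1}),
\]
where $b_1$ is smooth and independent of $\lambda$. This expansion may be differentiated in $(t,z)$. The weak limit in $L^s$ is $\kappa+z+(1-\zeta^2)(R_{g_t}-\kappa-z)$, and the inclusion $L^s\subset W^{-1,s}$ is compact. Take $\zeta_j\to1$ almost everywhere, and then $\lambda_j$ large enough. We obtain metrics $\hat g_j(t,z)$ with
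\begin{equation}\label{osc}
\hat g_j\to g_t\ \text{ in }C^0,\qquad R_{\hat g_j}\to\kappa+z\ \text{ in }W^{-1,s},
\end{equation}
uniformly in $(t,z)$, together with all $(t,z)$-derivatives of order at most three.

For $(u,z)$ near $(1,0)$ in $W^{1,s}\times\mathbb R$ define
\[
\mathcal T_j(t,u,z)=\Big(L_{\hat g_j(t,z)}u-K_ju^{\frac{p+2}{p-2}},\ \int(u-1)\,dv_{g_t}\Big)\in W^{-1,s}\times\mathbb R .
\]
Since $s>p$, the space $W^{1,s}$ embeds in $C^0$ and acts boundedly on $W^{-1,s}$ by multiplication. The Laplacian is in divergence form with volume element $dv_{g_t}$. So (\ref{osc}) shows that $\mathcal T_j$ converges in $C^3$ to the map $\mathcal T$ with first component
\[
-c_p\Delta_{g_t}u+(\kappa+z)u-\kappa u^{\frac{p+2}{p-2}} .
\]
We have $\mathcal T(t,1,0)=0$ for all $t$. The derivative in $(u,z)$ there is
\[
(v,z)\mapsto\Big(-c_p\Delta_{g_t}v-\frac{4\kappa}{p-2}v+z,\ \int v\,dv_{g_t}\Big),
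\]
which is Fredholm of index zero. For an element of its kernel, testing with $v$ and using $\kappa<(p-1)\lambda_1(g_t)$ gives $v=0$, and then $z=0$. Thus it is invertible, uniformly on $\Sigma$.

The implicit function theorem gives zeros $(u_{t,j},z_{t,j})$ of $\mathcal T_j$ tending to $(1,0)$ uniformly in $t$. Differentiating the equation twice shows that the convergence holds in $C^2(\Sigma)$. Each $u_{t,j}$ is positive, and is smooth by elliptic regularity. Set $g_{t,j}=u_{t,j}^{4/(p-2)}\hat g_j(t,z_{t,j})$. $\square$

\medskip\noindent\emph{Proof of Theorem 1.} Fix any metric $g$, a smooth $\phi_0\in\mathcal H$, and the weights (\ref{std}) with $r$ small. Put $g_t=(f_t/f)^{2/(p-2)}g$, so that $fg_t^{-1}dv_{g_t}/dv_g=f_tg^{-1}$. This tensor is affine in $t$. Hence, for any metrics given by Lemma 3, the tensors $A_t=fg_{t,j}^{-1}dv_{g_{t,j}}/dv_g$ satisfy (\ref{close}) when $j$ is large. By Lemma 2, some $g_{t,j}$ has an $f$-harmonic map in $\mathcal H$.

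If $K<0$ everywhere, apply this with $K_j=\kappa=cK$ for a large constant $c$. Multiplying the resulting metric by $c$ gives scalar curvature $K$ and preserves (\ref{eq}). Since $g_{t,j}\to g_t\in[g]$ uniformly, the second assertion follows.

For the first assertion take $f=1$; we use a device of \cite{KW}. Choose $x_0$ with $K(x_0)<0$, and $c>0$ so large that the constant $\kappa=cK(x_0)$ is admissible in Lemma 3. Identify the complement of the cut locus of $x_0$ with $\mathbb R^p$, with $x_0$ at the origin. Flows of compactly supported radial fields give diffeomorphisms $\sigma_j$, isotopic to the identity, that converge to $x_0$ almost everywhere. Then $K_j=cK\circ\sigma_j\to\kappa$ in $L^s$. For large $j$ we obtain a metric $g'$ of scalar curvature $K_j$ and a harmonic map $\phi\in\mathcal H$. The metric $c(\sigma_j^{-1})^*g'$ and the map $\phi\circ\sigma_j^{-1}$ are as required. $\square$

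\medskip\noindent\emph{Proof of Theorem 2.} We look for weights for which every $g_t=f_t^{2/(p-2)}g$ has positive scalar curvature. By (\ref{dom}), $R>0$, so $P=-\Delta+R/c_p$ has a positive Green function $\mathcal G$. As the distance $d$ to the pole tends to zero,
\[
\mathcal G\sim\gamma_pd^{2-p},\qquad|\nabla\mathcal G|\sim(p-2)\gamma_pd^{1-p},
\]
uniformly in the pole, where $\gamma_p$ depends only on $p$. Let $\Upsilon$ be smooth, concave and nondecreasing on $[0,\infty)$, equal to the identity on $[0,1]$ and constant on $[2,\infty)$. With $x_i$ as before, set
\[
h_i=2\gamma_p^{-1}r^{p-2}\mathcal G(x_i,\cdot),\qquad f_i=r^{2-p}\,\Upsilon(h_i).
\]

For small $r$ we have $h_i\ge1$ where $d\le r$, and $h_i>2$ where $d\le r/2$. Also $h\Upsilon'(h)\le\Upsilon(h)$ and $|\nabla\log\mathcal G|\le p/d+C(g)$. So the first two conditions in (\ref{wts}) hold with $H=3p$. Since $P1=R/c_p$, we have $\int\mathcal G(x_i,\cdot)R=c_p$. Therefore
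\[
\int f_i|d\phi_0|^2\le\frac{2c_p}{\gamma_p\Lambda}.
\]
Define $\Lambda$ by making the right side equal to $\epsilon(p,N,3p)$. Then (\ref{wts}) holds.

Concavity gives $-\Delta\Upsilon(h_i)\ge-h_i\Upsilon'(h_i)R/c_p\ge-\Upsilon(h_i)R/c_p$. Thus $Pf_i\ge0$, so $Pf_t\ge0$, and
\[
L_g\sqrt{f_t}\ \ge\ -\frac{c_p\Delta f_t}{2\sqrt{f_t}}+R\sqrt{f_t}\ \ge\ \tfrac12R\sqrt{f_t}>0 .
\]
Hence $R_{g_t}>0$ for all $t$. For any $K$ and any point $x_0$, the constant $\kappa=cK(x_0)$ is now admissible in Lemma 3 when $c>0$ is small. The proof ends as for Theorem 1. $\square$
\medskip

To verify (\ref{dom}) we adapt the surgery theorem for positive scalar curvature \cite{GL,SY}. Call a map from a closed, possibly disconnected manifold to $N$ \emph{dominated} if some homotopic map satisfies (\ref{dom}) for some metric.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $W$ be the trace of a surgery of codimension $n\ge3$ from $M_0$ to $M_1$, and let $\Phi:W\to N$. If $\Phi|_{M_0}$ is dominated, so is $\Phi|_{M_1}$.}

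\medskip\noindent\emph{Proof.} For a metric and a map, write $\mathcal P=L-\Lambda|d\phi|^2$. It suffices to find on $M_1$ a metric, a map in the given class and a function $u>0$ with $\mathcal Pu>0$. The conformal factor $u^{4/(p-2)}$ then gives (\ref{dom}).

We may assume that $\Phi$ is smooth and that $g$ and $\phi=\Phi|_{M_0}$ satisfy (\ref{dom}). Use the framing and the normal exponential map of the surgery sphere $S=S^k$ to obtain coordinates $(x,v)\in S\times\mathbb R^n$, and put $y=|v|$. The product metric $g_0=g|_S+|dv|^2$ agrees with $g$ along $S$. Let $\beta:[0,\infty)\to[0,1]$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$. For small $\tau$, replace $g$ and $\phi$ by
\[
g_0+\beta(y/\tau)(g-g_0),\qquad\phi\big(x,\beta(y/\tau)v\big).
\]
Uniformly in $\tau$, the new map has bounded differential, and the new metric differs from $g_0$ by $O(y)$, with first derivatives $O(1)$ and second derivatives $O(1/y)$. Since $n\ge3$ and $c_p>4$,
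\[
\mathcal P\,y^{-1/2}\ge c_p\Big(\frac n2-\frac54\Big)y^{-5/2}-Cy^{-3/2}\ge\tfrac12y^{-5/2}
\]
for $y\le y_0$, with $y_0$ independent of $\tau$.

Extend $y^{-1/2}$ from this region to a positive smooth function $F$ on $M_0\setminus S$, and put $u=\beta(y/\tau)+\eta F$. Fix $\eta>0$ so small that $\mathcal Pu>0$ outside $\{y<y_0\}$. On $2\tau\le y\le y_0$ both terms of $\mathcal Pu$ are positive. On $\tau\le y\le2\tau$ we have $\mathcal Pu\ge\frac12\eta(2\tau)^{-5/2}-C\tau^{-2}$. So for small $\tau$ we get $\mathcal Pu>0$ on all of $M_0\setminus S$.

On $y\le\tau$ the metric is $g_0$, the map depends only on $x$, and $u=\eta y^{-1/2}$. For small $\sigma>0$, replace $|dv|^2$ on $y\le\tau/2$ by $(1+\sigma/y)^2|dv|^2$, and replace $u$ by $\eta\rho^{-1/2}$, where $\rho=y+\sigma$. Interpolate on $\tau/2\le y\le\tau$. There the changes tend to zero in $C^2$ as $\sigma\to0$, so positivity is kept. The new normal metric is $dl^2+\rho^2g_{S^{n-1}}$, with $\rho'=1-\sigma/\rho$ and $\rho\rho''=\rho'(1-\rho')>0$. Its scalar curvature is at least $2(1-\rho')^2/\rho^2$, and $-\Delta u/u\ge\rho'^2/(4\rho^2)$. Hence
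\[
\frac{\mathcal Pu}{u}\ge\frac{\rho'^2+2(1-\rho')^2}{\rho^2}-C\ge\frac1{2\rho^2}-C>0,
\]
provided $\tau$ and $\sigma$ are small.

As $y\to0$, the metric converges in $C^2$ to the cylinder $S\times\mathbb R\times S^{n-1}(\sigma)$, and $u$ converges to a positive constant. Far along the end, cut off so that both equal their limits. Close the end with $D^{k+1}\times S^{n-1}(\sigma)$. On $D^{k+1}$ use a fixed metric extending $g|_S$, and the map given by $\Phi$ on the core of the handle, both of product form near the boundary. Keep $u$ constant. On this piece $\mathcal Pu/u\ge2\sigma^{-2}-C>0$ for small $\sigma$. The resulting manifold is $M_1$. The map is homotopic to $\Phi|_{M_1}$, because $W$ deformation retracts onto the union of $M_0$ and the core. $\square$

\medskip\noindent\emph{Proof of the Corollary.} If $Y$ has positive scalar curvature and $Z$ is closed, every map $Y\times Z\to N$ that factors through $Z$ is dominated, as one sees by shrinking $Y$. We first show that $(M,\phi_0)$, for $\phi_0\in\mathcal H$, is bordant to a disjoint union $M_0$ of such products.

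In case (i), the oriented bordism of $N$ is a free $\Omega_*^{SO}$-module on classes $[Z_j\to N]$ representing a homology basis \cite{CF}. Write $[M,\phi_0]=\sum[Y_j][Z_j\to N]$. The terms with $\dim Y_j=0$ vanish, since $\phi_{0*}[M]=0$. Every oriented bordism class of positive dimension contains a manifold of positive scalar curvature \cite{GL}, which gives the claim.

In case (ii), $\Omega_p^{\rm Spin}(S^q)=\Omega_p^{\rm Spin}\oplus\Omega_{p-q}^{\rm Spin}$, and the components of $[M,\phi_0]$ are the classes of $M$ and of the fibre. A spin bordism class of positive dimension with $\alpha=0$ contains a manifold of positive scalar curvature. This is Stolz's theorem \cite{St} in dimensions at least five, and in lower dimensions $\alpha$ is injective. Let $Y$ be such a representative of the fibre. Take for $M_0$ the union of $M$, with a constant map, and $Y\times S^q$, with the projection.

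Now follow the argument of \cite{GL}. By interior surgeries, make the bordism $W$ connected and simply connected, and kill the kernel of $w_2:\pi_2(W)\to\mathbb Z_2$. In case (ii) these surgeries are done so as to keep $W$ spin. The map extends over them because $N$ is $2$-connected. In case (ii) we now have $\pi_2(W)=0$. In case (i), $\pi_2(M)$ maps onto $\pi_2(W)=\mathbb Z_2$. So the pair $(W,M)$ is $2$-connected. Since $\dim W\ge6$, it has a handle decomposition with no handles of index at most two \cite{Wa}. Read from the other end, this obtains $M$ from $M_0$ by surgeries of codimension at least three, possibly after adding spheres with constant maps. Lemma 4 and Theorem 2 finish the proof. $\square$

\medskip\noindent\emph{Proof of Theorem 3.} We first move all the scalar curvature into a region where $\phi_0$ is constant. Choose a smooth $\chi_0\ge0$, supported in an embedded closed ball, whose zero set has small volume. Put $\chi=\exp(-1/\chi_0)$, extended by zero, so that every positive power of $\chi$ is smooth. Choose $\phi_0\in\mathcal H$ constant on the ball.

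For $p\ge3$, let $\mu(\lambda)$ be the lowest eigenvalue of $L_g-\lambda\chi$. It is continuous, it is nonzero at $\lambda=0$, and it tends to $-\infty$ as $\lambda\to+\infty$. For very negative $\lambda$ it is positive. This follows from the Sobolev and H\"older inequalities, since $\{\chi<c\}$ has small volume for small $c$. Thus $\mu(\lambda)=0$ for some $\lambda\ne0$, and we use the positive eigenfunction $u$ to pass to $u^{4/(p-2)}g$. For $p=2$, solve $R-\Delta w=\lambda\chi$ with $\lambda=\int R/\int\chi\ne0$, and pass to $e^wg$. In both cases we may now assume that $R$ is $\chi$ times a nowhere vanishing smooth function. Below, $\pm$ is the sign of that function.

For small $w$, let $g[w]=(1+w)^{4/(p-2)}g$ and $\mathcal L=L_g$ if $p\ge3$. Let $g[w]=e^wg$ and $\mathcal L=-\Delta$ if $p=2$. Then $R_{g[w]}$ is a positive multiple of $R+\mathcal Lw$, and
\begin{equation}\label{law}
|R_{g[w]}|^m\,g[w]^{-1}\,\frac{dv_{g[w]}}{dv_g}=\Theta(w)\,|R+\mathcal Lw|^m\,g^{-1},
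\end{equation}
where $\Theta$ is smooth and $\Theta(0)=1$. By unique continuation \cite{Ar}, the form $\int Rk^2$ is definite on $\ker\mathcal L$. So for each smooth $h$ there are unique $k\in\ker\mathcal L$ and $w\perp\ker\mathcal L$, both linear in $h$, with
\begin{equation}\label{lin}
\mathcal Lw=h+Rk,\qquad\|w\|_\infty+\|k\|_\infty\le C\|h\|_\infty .
\end{equation}
Here and below, constants are independent of $r$.

Take the weights (\ref{std}). They satisfy $C^{-1}r^{p+2}\le f_i\le Cr^{2-p}$ and $J\le Cr^{-p}$, so that
\begin{equation}\label{der}
|\partial_\xi f_t|\le Cr^{-3p}f_t .
\end{equation}
Let $\gamma=\min(1,1/m)$, fix an integer $\ell$ with $\gamma(\ell+2-p)\ge6p+1$, and set
\[
\tilde f_i=r^{-\ell}|R|^m+f_i .
\]
With $n=\ell+p+2$, the function $\psi=|R|^{m/n}$ is smooth. Hence
\[
r^{-\ell}\big|d|R|^m\big|\le Cr^{-\ell}\psi^{n-1}\le Cr^{-\ell-1}(\psi^n+r^n)\le C\tilde f_i/r .
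\]
Also $|R|^m|d\phi_0|^2=0$. So for small $r$ the $\tilde f_i$ satisfy (\ref{wts}), with $H$ independent of $r$.

Put $S_t=(|R|^m+r^\ell f_t)^{1/m}$, and let $w_t,k_t$ solve (\ref{lin}) for $h_t=\pm(S_t-|R|)$. Then $R+\mathcal Lw_t=\pm(S_t+|R|k_t)$. The tensor (\ref{law}) for $w_t$, multiplied by $r^{-\ell}$, is
\[
A_t=Z_t\tilde f_t\,g^{-1},\qquad Z_t=\Theta(w_t)\big|1+k_t|R|/S_t\big|^m .
\]
Both $S_t-|R|$ and $S_t^{1-m}r^\ell f_t$ are at most $C(r^\ell f_t)^\gamma\le Cr^{6p+1}$. Differentiate, using (\ref{der}), $r^\ell f_t\le S_t^m$ and $|R|\le S_t$. For $j=0,1,2$ this gives
\[
|\partial_\xi^jh_t|\le Cr^{6p+1-3pj},\qquad\big|\partial_\xi^j(|R|/S_t)\big|\le Cr^{-3pj}.
\]
By (\ref{lin}), the first bound also holds for $w_t$ and $k_t$, and hence for $Z_t-1$. The function $\tilde f_t$ is affine in $t$, and $|\partial_\xi\tilde f_t|\le Cr^{-3p}\tilde f_t$. Therefore
\[
|A_t-\tilde f_tg^{-1}|+|\partial_\xi^2A_t|\le Cr\tilde f_t .
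\]
For small $r$, Lemma 2 gives a solution in $\mathcal H$ for one of the metrics $g[w_t]$. Its scalar curvature has no zero, since $S_t+|R|k_t\ge S_t(1-|k_t|)>0$. $\square$
\medskip

For $p\ge3$ and $m=p/2-1$, the energy in Theorem 3 is the gauge invariant action $\int|W|^m|d\phi|^2dv$ of an integrable Weyl space with scalar curvature $W$. For $p=4$ this is, up to sign and in Riemannian signature, the action of \cite{Ti} with an arbitrary target.

One case is not settled here: that of $K\ge0$ for a class that does not satisfy (\ref{dom}). Llarull's argument \cite{Ll} shows that a map of nonzero degree from a spin manifold to the round sphere cannot satisfy (\ref{dom}) with a large constant, so that case appears to need a further idea.

\end{document}
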